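# A short proof of the Rapenne–Sabot theorems on the continuous VRJP operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapenne and Sabot found the scaling limit on the circle of the random Schrödinger operator of the vertex reinforced jump process (VRJP). They identified its domain and proved that its integrated density of states is √E/π. We give short proofs of all three theorems. The Green operator factors as $KK^*$, where $K$ is a Volterra operator plus a rank-one operator, and the same holds on the lattice. The density of states then follows from one Fredholm determinant and the evenness of $\cosh$. We also obtain almost sure convergence, and show that the expected eigenvalue count is within 2 of $2\lambda\sqrt E/\pi$ for every circumference $2\lambda$ and every energy $E$.

## 1. Introduction

### The theorems

Let $B$ be a two-sided Brownian motion with $B_0=0$, and let $M_t=e^{B_t-t/2}$. We represent the circle of length $2\lambda$ by $[-\lambda,\lambda]$. If $M_\lambda\ne M_{-\lambda}$, define a symmetric kernel $\mathcal G$ by setting, for $t\le t'$,

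$$
\mathcal G(t,t')=\frac{M_tM_{t'}}{(M_\lambda-M_{-\lambda})^2}\left(M_{-\lambda}^2\int_{-\lambda}^t\frac{ds}{M_s^2}+M_\lambda M_{-\lambda}\int_t^{t'}\frac{ds}{M_s^2}+M_\lambda^2\int_{t'}^{\lambda}\frac{ds}{M_s^2}\right). \tag{1}
$$

The condition $M_\lambda\ne M_{-\lambda}$ holds almost surely for each fixed $\lambda$. It also holds almost surely for all large $\lambda$ at once, since $M_\lambda/M_{-\lambda}\to0$.

For the discrete model, let $\ell=\lceil\lambda n\rceil$ and consider the cycle with vertices $-\ell,\dots,\ell$. Put
$$H_\beta(i,j)=2\beta_i\mathbf 1_{i=j}-n\mathbf 1_{i\sim j}.$$
The VRJP potential $\beta$ has density proportional to
$$\mathbf 1_{H_\beta>0}\;e^{-\langle 1,H_\beta1\rangle/2}\,(\det H_\beta)^{-1/2}.$$
Let $\tilde G_n$ be the bilinear interpolation of $(i/n,j/n)\mapsto H_\beta^{-1}(i,j)$.

**Theorem A (scaling limit).** *As $n\to\infty$, $\tilde G_n\to\mathcal G$ in law for the uniform topology on $[-\lambda,\lambda]^2$.*

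**Theorem B (the operator).** *Whenever $M_\lambda\neq M_{-\lambda}$, the integral operator $\mathcal G$ is a bijection from $L^2[-\lambda,\lambda]$ onto*
$$
\mathcal D=\left\{g:\ \tfrac gM\in H^1,\ \ M^2\big(\tfrac gM\big)'\in H^1,\ \ g\text{ and }M\big(\tfrac gM\big)'\text{ each take equal values at }\pm\lambda\right\}.
$$
*Its inverse is*
$$\mathcal Hg=-\frac1M\Big(M^2\Big(\frac gM\Big)'\Big)'.$$
*This operator is positive and self-adjoint on $\mathcal D$, and has discrete spectrum.*

Let $N_\lambda(E)$ be the number of eigenvalues of $\mathcal H$ below $E$, counted with multiplicity.

**Theorem C (density of states).** *Almost surely, for every $E>0$,*
$$\lim_{\lambda\to\infty}\frac{N_\lambda(E)}{2\lambda}=\frac{\sqrt E}{\pi}.$$
*Moreover, for all $\lambda>0$ and $E>0$,*
$$\left|\,\mathbb E N_\lambda(E)-\frac{2\lambda\sqrt E}{\pi}\right|\le2. \tag{2}$$

We count eigenvalues $<E$. By continuity of $\sqrt E$, both assertions then also hold for eigenvalues $\le E$.

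### Previous work

Theorems A and B are Theorems 2 and 3 of Rapenne and Sabot [RS]. Their Theorem 4 is the limit in Theorem C, in probability and for fixed $E$. Their Theorem 1 is an earlier result of Matsumoto and Yor, which we neither use nor discuss.

The proofs in [RS] are the only complete ones I know.

- For Theorem A, they write down a four-case formula for the inverse of a cyclic tridiagonal matrix and check it by multiplication.
- For Theorem B, they compute the quadratic form of $\mathcal G$ and then prove two inclusions, by differentiation and by integration by parts.
- For Theorem C, they follow Fukushima and Nakao [FN]. They smooth $M$ and apply Liouville transformations, an interlacing theorem for nonseparated boundary conditions, and Sturm oscillation theory. They then study an exploding Riccati diffusion through stopping-time estimates, a Cayley transform and the renewal theorem. Finally they evaluate a double integral.

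The value $\sqrt E/\pi$ can also be read off from the physics literature. Formally, $\mathcal H$ is the supersymmetric Hamiltonian with white-noise superpotential studied by Ovchinnikov and Erikhman [OE] and by Bouchaud, Comtet, Georges and Le Doussal [BCGL]. For drift $\mu$, its integrated density of states is
$$\frac{2}{\pi^2\big(J_\mu^2(\sqrt E)+Y_\mu^2(\sqrt E)\big)}$$
(see [CT, §2.1]), which equals $\sqrt E/\pi$ when $|\mu|=1/2$.

The quickest derivation I know is [CTT, Example 2]. It computes the complex Lyapunov exponent $\Omega$ at negative energy as a ratio of Bessel functions, continues it analytically, and invokes the relation $\Omega=\gamma-i\pi N$. That derivation is formal (see [CTT, §2]). To turn it into a proof, one must still justify this relation for a distributional potential and pass to the circle.

### What is new

The proofs below rest on two simplifications.

1. **We invert a first-order factor instead of the second-order operator.** The inverse is "triangular plus rank one", both on the lattice and in the continuum. This gives Theorems A and B without the verifications above. It also disposes of the boundary conditions in Theorem C.
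2. **We count eigenvalues through an exact finite-volume determinant, whose growth rate is found by the reflection $x\mapsto-x$.** The only analytic input is Fredholm's series and the only probabilistic input is the ergodic theorem for a diffusion in a confining potential. No smoothing, oscillation theory, explosions, renewal theory, special functions or continuation to positive energies are needed.

The almost sure convergence and the bound (2) are not in [RS].

Several ingredients are borrowed. Factoring the Hamiltonian is the basic idea of supersymmetric quantum mechanics. Recovering a density of states from a log-determinant goes back to Dyson [D]. The negative-energy Riccati diffusion and its stationary law appear in [BCGL, CTT]. The inverse Gaussian representation of $\beta$ on the cycle is from [RS], and the convergence of inverse Gaussian products to $M$ is from [LST]. Whatever we need from these sources is proved below.

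### Standard results used

Besides textbook facts, we use the following four results. Theorem C uses only the first two, and Theorem A only the last two.

**(F1) Fredholm's series** [S, Chapter 3]. If $R$ is a trace-class operator on $L^2[0,L]$ with continuous kernel and eigenvalues $r_j$, then
$$\prod_j(1+ar_j)=1+\sum_{k\ge1}a^k\int_{0<t_1<\dots<t_k<L}\det[R(t_i,t_j)]_{i,j\le k}\,dt.$$

**(F2) The ergodic theorem for one-dimensional diffusions** [RW, §V.53]. Let $U$ be smooth with $\int_{\mathbb R}e^{-2U}<\infty$, and let $dX=dB-U'(X)\,dt$, with any initial law. For every continuous $f\ge0$, almost surely,
$$\frac1L\int_0^Lf(X_t)\,dt\longrightarrow\frac{\int fe^{-2U}}{\int e^{-2U}}.$$

**(F3) Donsker's theorem for triangular arrays** [P]. For each $n$, let $(\xi_i)$ be i.i.d., with $n\mathbb E\xi_1\to b$, $n\mathbb E\xi_1^2\to1$ and $n\mathbb E\xi_1^4\to0$. Then the linear interpolation of $i/n\mapsto\xi_1+\dots+\xi_i$ converges in law, locally uniformly, to $B_t+bt$.

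**(F4) The Laplace transform of $\beta$** [STZ, Proposition 1]. For $\theta_i\ge1$, with each edge $\{i,j\}$ counted once,
$$\mathbb E\,e^{-\sum_i(\theta_i^2-1)\beta_i}=\prod_i\theta_i^{-1}\prod_{\{i,j\}}e^{-n(\theta_i\theta_j-1)}.$$

## 2. The factorization: proof of Theorem B

Let $w$ be continuous and positive on $[-\lambda,\lambda]$, with $w_\lambda\ne w_{-\lambda}$. Define
$$Q_wg=w\,(g/w)'\qquad\text{on}\qquad\mathcal D_w=\{g:\ g/w\in H^1,\ g(-\lambda)=g(\lambda)\}.$$

For $f\in L^2$, the solutions of $w(g/w)'=f$ are $g(t)=w_t\big(C+\int_{-\lambda}^tf/w\big)$. Exactly one value of $C$ gives $g(-\lambda)=g(\lambda)$. Hence $Q_w:\mathcal D_w\to L^2$ is bijective, and solving for $C$ shows that its inverse has kernel

$$
K_w(t,s)=\frac{w_t}{w_s}\big(\mathbf 1_{s\le t}+c_w\big),\qquad c_w=\frac{w_\lambda}{w_{-\lambda}-w_\lambda}. \tag{3}
$$

Since $c_{1/w}=-1-c_w$, we have $K_w^*=-K_{1/w}$.

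Write $K=K_M$ and $c=c_M$. As $1+c=M_{-\lambda}/(M_{-\lambda}-M_\lambda)$, definition (1) reads

$$
\mathcal G(t,t')=M_tM_{t'}\int_{-\lambda}^{\lambda}\frac{(\mathbf 1_{s\le t}+c)(\mathbf 1_{s\le t'}+c)}{M_s^2}\,ds. \tag{4}
$$

In other words,
$$\mathcal G=KK^*=-K_MK_{1/M}.$$
Therefore $\mathcal G$ is a bijection from $L^2$ onto $\{g\in\mathcal D_M:\ Q_Mg\in\mathcal D_{1/M}\}=\mathcal D$, with inverse $-Q_{1/M}Q_M=\mathcal H$.

The operator $KK^*$ is compact, self-adjoint, nonnegative and injective. By the spectral theorem, its inverse is positive and self-adjoint with discrete spectrum. The eigenvalues of $\mathcal H$ are $s_j(K)^{-2}$, where $s_j(K)$ are the singular values of $K$. ∎

## 3. The density of states: proof of Theorem C

### Step 1. Cutting the circle

For a compact operator $T$, let $\nu(T,E)$ be the number of its singular values exceeding $E^{-1/2}$. Thus $N_\lambda(E)=\nu(K,E)$.

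The number $\nu(T,E)$ is the largest dimension of a subspace whose nonzero vectors satisfy $\|Tf\|>E^{-1/2}\|f\|$. Intersecting such a subspace with $\ker(T-T')$ gives
$$|\nu(T,E)-\nu(T',E)|\le\operatorname{rank}(T-T').$$

For a bounded interval $I$, let $V_I$ be the Volterra operator on $L^2(I)$ with kernel $\mathbf 1_{s\le t}M_t/M_s$. Put $\nu_I(E)=\nu(V_I,E)$.

By (3), $K-V_{[-\lambda,\lambda]}$ has rank one. For $x<y<z$, the operator $V_{[x,z]}-(V_{[x,y]}\oplus V_{[y,z]})$ also has rank one, since its kernel is $M_t\mathbf 1_{t>y}\cdot M_s^{-1}\mathbf 1_{s<y}$. Hence

$$
|N_\lambda-\nu_{[-\lambda,\lambda]}|\le1,\qquad|\nu_{[x,z]}-\nu_{[x,y]}-\nu_{[y,z]}|\le1. \tag{5}
$$

The reflection $t\mapsto-t$ turns $V_{[-\lambda,0]}^*$ into the operator $V_{[0,\lambda]}$ built from the process $1/M_{-t}=e^{-B_{-t}-t/2}$. This process has the same law as $M$. By (5), the limit in Theorem C therefore follows once we show that, almost surely,

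$$
F_L(E):=\frac{\nu_{[0,L]}(E)}L\xrightarrow[L\to\infty]{}F(E):=\frac{\sqrt E}\pi\qquad\text{for all }E>0. \tag{6}
$$

### Step 2. The determinant

Fix $\kappa>0$. Let $p,q$ solve the linear system
$$p'=\kappa M^2q,\qquad q'=\kappa M^{-2}p,\qquad p(0)=1,\quad q(0)=0.$$
Write $V=V_{[0,L]}$. We claim that

$$
\prod_j\big(1+\kappa^2s_j(V)^2\big)=p(L). \tag{7}
$$

Since $V$ is Hilbert–Schmidt, $R=VV^*$ is trace class. Its kernel is
$$R(t,t')=M_tM_{t'}\,S(t\wedge t'),\qquad S(t)=\int_0^tM_s^{-2}\,ds.$$
Let $0=t_0<t_1<\dots<t_k$. Subtracting from each row of $[S(t_i\wedge t_j)]$ the preceding row leaves a triangular matrix, so
$$\det[R(t_i,t_j)]=\prod_{i=1}^kM_{t_i}^2\int_{t_{i-1}}^{t_i}\frac{ds}{M_s^2}.$$
By (F1), the left side of (7) equals
$$1+\sum_{k\ge1}\kappa^{2k}\int_{0<u_1<t_1<\dots<u_k<t_k<L}\ \prod_{i=1}^k\frac{M_{t_i}^2}{M_{u_i}^2}\,du\,dt.$$
This is the Picard series of the equation
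$$p(L)=1+\kappa^2\int_0^LM_t^2\int_0^tM_u^{-2}\,p(u)\,du\,dt,$$
which proves (7).

### Step 3. Its growth rate

For $t>0$, both $p$ and $q$ are positive, adapted and $C^1$. Put
$$X=\log M+\tfrac12\log(q/p).$$
The system becomes $(\log p)'=\kappa e^{2X}$ and $(\log q)'=\kappa e^{-2X}$. Since $\log M_t=B_t-t/2$, it follows that
$$dX=dB-\big(\tfrac12+\kappa\sinh2X\big)\,dt.$$

Apply (F2) from time 1 onwards, with $2U(x)=x+\kappa\cosh2x$. Almost surely,

$$
\frac{\log p(L)}L=\frac{\log p(1)}L+\frac\kappa L\int_1^Le^{2X_t}\,dt\ \longrightarrow\ \kappa\,\frac{\int_{\mathbb R}e^{x-\kappa\cosh2x}\,dx}{\int_{\mathbb R}e^{-x-\kappa\cosh2x}\,dx}=\kappa. \tag{8}
$$

The last equality is the substitution $x\mapsto-x$. This is where the value $-1/2$ of the drift matters: it makes the growth rate the same as in the free case $M\equiv1$, where $p(L)=\cosh\kappa L$.

Almost surely, (8) holds for all rational $\kappa>0$. It then holds for all $\kappa>0$, because $p(L)$ increases with $\kappa$. Fix such a sample path.

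### Step 4. From the determinant to the counting function

This step is the usual continuity theorem for Stieltjes transforms, whose proof we include. For $a,s>0$,
$$\log(1+as^2)=\int_{s^{-2}}^\infty\frac{a\,dE}{E(E+a)}.$$
Sum over the singular values of $V$ and use (7) and (8) with $\kappa=\sqrt a$. For every $a>0$ we get

$$
\int_0^\infty\frac{F_L(E)\,dE}{E(E+a)}\ \longrightarrow\ \frac1{\sqrt a}=\int_0^\infty\frac{F(E)\,dE}{E(E+a)}. \tag{9}
$$

Let $\rho(dE)=dE/(E(1+E))$. By (9), the integrals of the functions $\phi_a(E)=(1+E)/(a+E)$ against $F_L\rho$ converge to their integrals against $F\rho$. In particular the total masses converge, since $\phi_1=1$.

In the variable $x=1/(1+E)\in[0,1]$, we have $\phi_a=\sum_k(1-a)^kx^k$ for $|a-1|<1$. Differentiating in $a$ at $a=1$ shows that the closed span of the $\phi_a$ in $C[0,1]$ contains every power of $x$. By Weierstrass's theorem, $F_L\rho\to F\rho$ weakly.

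Thus $\int_JF_L\,d\rho\to\int_JF\,d\rho$ for every compact interval $J\subset(0,\infty)$. Take $J=[E-\delta,E]$ and $J=[E,E+\delta]$. Since $F_L$ and $F$ are nondecreasing,
$$F(E-\delta)\le\liminf_LF_L(E)\le\limsup_LF_L(E)\le F(E+\delta).$$
Letting $\delta\downarrow0$ proves (6), and hence the limit in Theorem C.

### The additional bound (2)

Fix $E$ and let $L=2\lambda$. The operator $V_I$ depends only on the increments of $B$ in $I$. So the variables $\nu_{[(j-1)L,jL]}(E)$, $j\ge1$, are independent copies of $\nu_{[-\lambda,\lambda]}(E)$. By (5),
$$\Big|\nu_{[0,kL]}(E)-\sum_{j=1}^k\nu_{[(j-1)L,jL]}(E)\Big|\le k-1.$$
Divide by $k$ and let $k\to\infty$. By (6) and the strong law of large numbers for nonnegative variables,
$$\big|L\sqrt E/\pi-\mathbb E\,\nu_{[-\lambda,\lambda]}(E)\big|\le1.$$
The first inequality in (5) now gives (2). ∎

## 4. The scaling limit: proof of Theorem A

Let $(A_i)_{i\in\mathbb Z}$ be i.i.d. inverse Gaussian variables with parameters $(1,n)$. Equivalently, $\xi_i=\log A_i$ has the probability density

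$$
\sqrt{\frac n{2\pi}}\;e^{-x/2-n(\cosh x-1)}. \tag{10}
$$

Define $(P_i)_{i\in\mathbb Z}$ by $P_0=1$ and $P_i=A_iP_{i-1}$.

### Step 1. The discrete factorization

For a function $f$ on the cycle, set $f_{-\ell-1}=f_\ell$ and
$$(Df)_i=f_i-A_if_{i-1},\qquad-\ell\le i\le\ell.$$
Let $A=\operatorname{diag}(A_{-\ell},\dots,A_\ell)$, and let $i^+$ denote the successor of $i$ on the cycle. Expanding $n\sum_i(Df)_i^2/A_i$ shows that
$$nD^{\mathsf T}A^{-1}D=H_\beta,\qquad\text{where}\quad2\beta_i=n\big(A_i^{-1}+A_{i^+}\big).$$

This $\beta$ has the VRJP law. Indeed, for $u,v\ge1$, substitute $x=y+\log(v/u)$ and use the normalization of (10) with $nuv$ in place of $n$. This gives
$$\mathbb E\,e^{-\frac n2\left((u^2-1)A_i+(v^2-1)/A_i\right)}=\sqrt{\frac{nu}{2\pi v}}\;e^n\int_{\mathbb R}e^{-y/2-nuv\cosh y}\,dy=\frac{e^{-n(uv-1)}}v.$$
Multiplying around the cycle, with $(u,v)=(\theta_{i-1},\theta_i)$ and $\theta_{-\ell-1}=\theta_\ell$, yields the transform (F4).

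Almost surely $P_\ell\ne P_{-\ell-1}$, and we invert $D$ as in Section 2. The equation $Df=h$ says that $f_i/P_i-f_{i-1}/P_{i-1}=h_i/P_i$. Summing and imposing $f_{-\ell-1}=f_\ell$ gives
$$D^{-1}(i,k)=\frac{P_i}{P_k}\big(\mathbf 1_{k\le i}+c_n\big),\qquad c_n=\frac{P_\ell}{P_{-\ell-1}-P_\ell}.$$
Since $H_\beta^{-1}=n^{-1}D^{-1}A(D^{-1})^{\mathsf T}$, we obtain the Riemann-sum version of (4):

$$
H_\beta^{-1}(i,j)=P_iP_j\cdot\frac1n\sum_{k=-\ell}^{\ell}\frac{(\mathbf 1_{k\le i}+c_n)(\mathbf 1_{k\le j}+c_n)}{P_kP_{k-1}}. \tag{11}
$$

### Step 2. Passing to the limit

The density of $\sqrt n\,\xi_1$ is $e^{-y/(2\sqrt n)}\varphi_n(y)$, where
$$\varphi_n(y)=(2\pi)^{-1/2}e^{-n(\cosh(y/\sqrt n)-1)}.$$
The function $\varphi_n$ is even, is bounded by the standard Gaussian density, and converges to it pointwise. Dominated convergence gives $n\mathbb E\xi_1^2\to1$, $n^2\mathbb E\xi_1^4\to3$, and
$$n\mathbb E\xi_1=-\int_{\mathbb R}y\sqrt n\,\sinh\Big(\frac y{2\sqrt n}\Big)\varphi_n(y)\,dy\longrightarrow-\frac12.$$

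Apply (F3) on each side of 0. The linear interpolation of $i/n\mapsto\log P_i$ converges in law to $\log M$, locally uniformly on $\mathbb R$. By Skorokhod's representation theorem, we may assume that the convergence is almost sure.

Then $c_n\to c$, because $M_\lambda\ne M_{-\lambda}$ almost surely. Also, uniformly in $|i|\le\ell$,
$$P_i=M_{i/n}+o(1),\qquad\frac1n\sum_{k=-\ell}^i\frac1{P_kP_{k-1}}=\int_{-\lambda}^{\lambda}\frac{\mathbf 1_{s\le i/n}}{M_s^2}\,ds+o(1).$$
Formula (4) defines a continuous extension of $\mathcal G$ to $\mathbb R^2$. Expanding the numerators in (4) and (11), we conclude that
$$\max_{|i|,|j|\le\ell}\big|H_\beta^{-1}(i,j)-\mathcal G(i/n,j/n)\big|\longrightarrow0.$$

Each value of $\tilde G_n$ is a convex combination of the values at neighbouring grid points, and $\mathcal G$ is uniformly continuous on compact sets. Hence $\tilde G_n\to\mathcal G$ uniformly on $[-\lambda,\lambda]^2$, almost surely in this coupling, and therefore in law. ∎
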